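\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\spt}{\mathrm{spt}}

\begin{document}
\title{On exact formulas for all moments of Dyson's rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann attached a harmonic weak Maass form of weight $\frac32$ to the second moment of Dyson's rank, and deduced an asymptotic expansion of Hardy--Ramanujan type. Here we treat all the moments $\eta_{2k}(n)$, which count $(k+1)$-marked Durfee symbols. We place her form in a sequence of forms of weights $-\frac12,\frac32,\frac72,\dots$ and obtain an exact formula for $\eta_{2k}(n)$. It is a pure Rademacher series if and only if $k\le5$. We also study the error made by stopping after $\sqrt n$ terms, for which the known bound was $O(n^{2k-1})$ when $k\ge2$. After division by $n^{k-3/4}$, this error has a positive and finite mean square, tends to zero along almost all integers, and is infinitely often larger than any power of $\log n$.
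\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Write $p(n)$ for the number of partitions of $n$. Put $e(x):=e^{2\pi ix}$ and $q:=e(z)$, where $z=x+iy$ lies in the upper half-plane. The series $\sum p(n)q^{n-1/24}$ is the reciprocal of Dedekind's function $\eta(z)$, and its modularity leads to an exact formula for $p(n)$. Throughout we let
$$
N:=24n-1,\qquad \xi_n:=\frac{\pi\sqrt N}{6},\qquad
A_c(n):=\sum_{\substack{h\bmod c\\ (h,c)=1}}e^{\pi is(h,c)}\,e\left(-\frac{hn}{c}\right),
$$
where $s(h,c)$ is the Dedekind sum. For $\ell\ge0$ and $n\ge1$ define
\begin{equation}\label{rho}
\rho_\ell(n):=2\pi(-1)^\ell N^{\ell-\frac34}\sum_{c=1}^\infty\frac{A_c(n)}{c}\,I_{|2\ell-\frac32|}\left(\frac{\xi_n}{c}\right).
\end{equation}
Rademacher's formula \cite{Ra} says that $p(n)=\rho_0(n)$.

Dyson's rank of a partition is the difference between its largest part and its number of parts. Let $N(m,n)$ count the partitions of $n$ of rank $m$, and let $R(w;q):=\sum_{m,n}N(m,n)w^mq^n$. Andrews \cite{An1} showed that the number of $(k+1)$-marked Durfee symbols of $n$ is the symmetrized moment
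$$
\eta_{2k}(n):=\sum_{m\in\Z}\binom{m+k-1}{2k}N(m,n).
$$
In particular $\eta_0(n)=p(n)$. Bringmann \cite{B1} proved that the generating function of $\eta_2(n)$ is, up to quasimodular terms, the holomorphic part of a harmonic weak Maass form $\mathcal M(z)$ of weight $\frac32$. She deduced an expansion of $\eta_2(n)$ with $\lfloor\sqrt n\rfloor$ terms and error $O(n^{1+\epsilon})$.

Both results have since been extended. Bringmann, Garvan, and Mahlburg \cite{BGM} related all the moments to quasimock theta functions (see also \cite{B2,BPI}). Bringmann, Mahlburg, and Rhoades \cite{BMR} gave expansions of the $2k$th moments with $\lfloor\sqrt n\rfloor$ terms and error $O(n^{2k-1})$ for $k\ge2$. Ahlgren and Andersen \cite{AA1} proved that $\rho_1(n)$ converges, and obtained an exact formula for Andrews' function $\spt(n)=np(n)-\eta_2(n)$ \cite{An2}. Recently Jin and Jo \cite{JJ1,JJ2} treated the moments of all of Garvan's higher ranks. They write a moment at $n$ as an affine-linear combination of weight $\frac32$ Rademacher series taken at all indices up to $n$.

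Here we find the formula of Rademacher's shape for every $k$, and we determine the order of magnitude of its tail. Let $D:=q\frac{d}{dq}$ and $(a)_j:=a(a+1)\cdots(a+j-1)$. Expand
$$
\Phi(u;z):=\frac{q^{-\frac1{24}}R(e^u;q)}{2\sinh(u/2)}=\sum_{j\ge0}\Phi_j(z)u^{2j-1},
$$
and set
\begin{equation}\label{Fdef}
F_\ell(z):=\sum_{j=0}^{\ell}\frac{(3/2)^j}{j!\,(2\ell-j-\frac32)_j}\,D^j\Phi_{\ell-j}(z)=:\sum_{n\ge0}a_\ell(n)q^{n-\frac1{24}}.
\end{equation}
Put $b_\ell:=a_\ell(0)$, so that $b_0=1$, $b_1=\frac1{12}$, $b_2=\frac1{180}$ (see (\ref{Q})). Finally, define polynomials $P_{k,\ell}\in\Q[N]$ by
\begin{equation}\label{Pdef}
u^{2\ell-1}\sum_{j\ge0}\frac{(-Nu^2/16)^j}{j!\,(2\ell-\frac12)_j}=\sum_{k\ge\ell}P_{k,\ell}(N)\left(2\sinh\frac u2\right)^{2k-1}.
\end{equation}
The degree of $P_{k,\ell}$ is exactly $k-\ell$.

\begin{theorem}\label{T1}
The function $F_1(24z)$ is the holomorphic part of $\mathcal M(z)$. If $\ell\ne1$, then $\eta F_\ell$ is a holomorphic modular form of weight $2\ell$ on $\SL_2(\Z)$. For all $k,n\ge0$ we have
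\begin{equation}\label{decomp}
\eta_{2k}(n)=\sum_{\ell=0}^kP_{k,\ell}(N)\,a_\ell(n).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{T1} combines the rank-crank PDE of Atkin and Garvan \cite{AG} with the corrected Taylor coefficients of Eichler and Zagier \cite[\S3]{EZ}. Related decompositions occur in \cite{AG,BGM,JJ1}. What we need from (\ref{decomp}) is that it involves no convolution.
\end{remark}

Let $S_{2\ell}$ be the space of cusp forms of weight $2\ell$ on $\SL_2(\Z)$. Let $\sum_{n\ge1}g_\ell(n)q^{n-1/24}$ be the unique element of $\eta^{-1}S_{2\ell}$ with
$$
g_\ell(n)=a_\ell(n)-b_\ell\rho_\ell(n)\qquad\text{for }1\le n\le\dim S_{2\ell}.
$$

\begin{theorem}\label{T2}
For all $k\ge0$ and $n\ge1$ we have
$$
\eta_{2k}(n)=\sum_{\ell=0}^kb_\ell P_{k,\ell}(N)\rho_\ell(n)+\mathcal C_k(n),
\qquad \mathcal C_k(n):=\sum_{\ell=6}^kP_{k,\ell}(N)g_\ell(n).
$$
Moreover $\sum g_6(n)q^{n-1/24}=g_6(1)\eta^{23}$, and $g_6(1)\approx1.2\cdot10^{-11}$ is not zero.
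\end{theorem}

For example, the number of $3$-marked Durfee symbols of $n$ is
$$
\eta_4(n)=-\left(\frac{9n^2}2-\frac n4+\frac1{180}\right)\rho_0(n)-\frac n{12}\rho_1(n)+\frac1{180}\rho_2(n).
$$

We now truncate the series. Both signs of the Bessel index are used in the literature, so for each $\ell$ we fix either choice of $\nu_\ell=\pm(2\ell-\frac32)$. Let
$$
\mathcal E_k(n):=\eta_{2k}(n)-2\pi\sum_{c\le\sqrt n}\frac{A_c(n)}c\sum_{\ell=0}^k(-1)^\ell b_\ell P_{k,\ell}(N)N^{\ell-\frac34}I_{\nu_\ell}\left(\frac{\xi_n}c\right).
$$
We have $P_{1,0}=\frac N8+\frac1{24}$, $P_{1,1}=1$, and $I_{3/2}(x)=I_{-1/2}(x)-I_{1/2}(x)/x$. Hence for $\nu_0=\frac32$ and $\nu_1=-\frac12$, the number $\mathcal E_1(n)$ is exactly the error term in \cite[Theorem 1.2]{B1}.

\begin{theorem}\label{T3}
Let $\mathcal E^*(n):=n^{\frac34-k}\mathcal E_k(n)$ with $k\ge0$, or let $\mathcal E^*(n):=n^{\frac34-k}\mathcal C_k(n)$ with $k\ge6$. Then the following hold.
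\begin{enumerate}
\item We have $\mathcal E^*(n)\ll_{k,\epsilon}n^{\frac29+\epsilon}$.
\item As $X\to\infty$, the mean $\frac1X\sum_{n\le X}|\mathcal E^*(n)|^2$ tends to a finite positive limit.
\item As $X\to\infty$, the mean $\frac1X\sum_{n\le X}|\mathcal E^*(n)|$ tends to $0$.
\item There is a $C>0$ such that $|\mathcal E^*(n)|\ge\exp\left(\frac{C\log n}{\log\log n}\right)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The identity $\eta_{2k}(n)=\sum_{\ell}b_\ell P_{k,\ell}(N)\rho_\ell(n)$ holds for all $n\ge1$ if and only if $k\le5$. For every $k$ we have $\mathcal E_k(n)=o(n^{k-3/4})$ on a set of density one, but no bound $\mathcal E_k(n)\ll n^{k-3/4}(\log n)^B$ holds for all large $n$.
\end{corollary}

\noindent\textit{Three remarks.}

\noindent 1) Part (1) lowers the exponent $2k-1$ of \cite{BMR} to $k-\frac{19}{36}+\epsilon$. It rests on an estimate of Andersen and Wu \cite{AW}, and for $k\le1$ it follows at once from \cite{AA1,AW}. Parts (2)--(4) apply also to $p(n)$ and $\eta_2(n)$. In particular the error $O(n^{1+\epsilon})$ of \cite{B1} has exact order $n^{1/4}$ in mean square.

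\noindent 2) We do not prove that $\mathcal E^*(n)\ll n^\epsilon$ for every $n$. For $\mathcal C_6$ this statement is the Ramanujan--Petersson conjecture for the half-integral weight form $\eta^{23}$, which is open.

\noindent 3) Part (3) reflects the fact that central values of quadratic twists are usually small, as Radziwi\l\l\ and Soundararajan \cite{RS} proved for elliptic curves. Our proof uses Hecke operators and Tur\'an's variance method instead of moments of central values. Part (4) adapts the usual construction of large Hecke eigenvalues (see \cite{Mu}).

\smallskip
In Section \ref{S2} we prove (\ref{decomp}), and in Section \ref{S3} we finish the proof of Theorem \ref{T1}. Section \ref{S4} contains the proof of Theorem \ref{T2}. Sections \ref{S5} and \ref{S6} concern mean values of coefficients of cusp forms and of sums of Kloosterman sums. We apply them in Section \ref{S7} to prove Theorem \ref{T3}.

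\section{Some identities for the symmetrized moments}\label{S2}

We have $N(-m,n)=N(m,n)$, and the even part of $\binom{m+k-1}{2k}$ is $\frac1{(2k)!}\prod_{j=0}^{k-1}(m^2-j^2)$. This is the coefficient of $(2\sinh\frac u2)^{2k}$ in $\cosh(mu)$. Thus
\begin{equation}\label{gen}
\Phi(u;z)=\sum_{k\ge0}\left(2\sinh\frac u2\right)^{2k-1}\sum_{n\ge0}\eta_{2k}(n)q^{n-\frac1{24}}.
\end{equation}
We treat all series in $u$ as formal series. Put $\kappa_\ell:=2\ell-\frac12$, and define the Cohen--Kuznetsov series
$$
\mathcal K_\ell F:=u^{2\ell}\sum_{j\ge0}\frac{(-3u^2/2)^j}{j!\,(\kappa_\ell)_j}D^jF.
$$
Since $\mathcal K_\ell F=Fu^{2\ell}+\cdots$, every even power series with holomorphic coefficients can be written uniquely as $\sum_\ell\mathcal K_\ell H_\ell$.

\begin{lemma}\label{L21}
We have $u\Phi=\sum_{\ell\ge0}\mathcal K_\ell F_\ell$.
\end{lemma}

\begin{proof}
Write $u\Phi=\sum\mathcal K_\ell H_\ell$ and insert this into (\ref{Fdef}). Then $H_\ell$ occurs in $F_\ell$ with coefficient $1$. For $t\ge1$ and $\kappa:=\kappa_{\ell-t}$, the coefficient of $(\frac32D)^tH_{\ell-t}$ is
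$$
\sum_{j=0}^t\frac{(-1)^{t-j}}{j!\,(t-j)!\,(\kappa+2t-1-j)_j\,(\kappa)_{t-j}}
=\frac1{t!\,(\kappa)_{2t-1}}\sum_{j=0}^t(-1)^{t-j}\binom tj(\kappa+t-j)_{t-1}.
$$
The last sum is a $t$th difference of a polynomial of degree $t-1$, so it vanishes.
\end{proof}

On $q^{n-1/24}$ the operator $D$ acts as $N/24$. Comparing Lemma \ref{L21} with (\ref{Pdef}) and (\ref{gen}) therefore gives (\ref{decomp}).

For $n=0$ and $n=1$ there is one partition, and it has rank $0$. If we write $1/(2\sinh\frac u2)=\sum_j\beta_ju^{2j-1}$, then
\begin{equation}\label{Q}
b_\ell=Q_\ell(-1),\quad a_\ell(1)=Q_\ell(23),\quad\text{where }\ Q_\ell(t):=\sum_{j=0}^\ell\frac{\beta_{\ell-j}\,(t/16)^j}{j!\,(2\ell-j-\frac32)_j}.
\end{equation}

\section{A transformation law for $F_\ell(z)$}\label{S3}

Since $\Phi_0=1/\eta$ and $D(1/\eta)=-E_2/(24\eta)$, we have
$$
F_1=\Phi_1-3D\Phi_0=\sum_{n\ge0}\eta_2(n)q^{n-\frac1{24}}-\frac1{24\eta}+\frac{E_2}{8\eta}.
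$$
After $z\mapsto24z$ this is the holomorphic part of the form $\mathcal M$ in \cite[Theorem 1.1]{B1}.

For the other $\ell$ we use the rank-crank PDE \cite[Theorem 1.1]{AG}. With $G_{2j}:=-\frac{B_{2j}}{4j}+\sum_{n\ge1}\sigma_{2j-1}(n)q^n$, it reads (see \cite[\S2]{BPI})
\begin{equation}\label{PDE}
\Psi:=u^3\left(6D+\partial_u^2\right)\Phi=\frac2\eta\exp\Bigg(6\sum_{j\ge1}G_{2j}\frac{u^{2j}}{(2j)!}\Bigg).
\end{equation}
For $a=2\ell-1$ we have $(a+2j)(a+2j-1)-4j(\kappa_\ell+j-1)=a(a-1)$. Hence Lemma \ref{L21} yields
\begin{equation}\label{Psi}
\Psi=\sum_{\ell\ge0}(2\ell-1)(2\ell-2)\,\mathcal K_\ell F_\ell.
\end{equation}

Let $\nu_\eta$ be the multiplier of $\eta$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ define
\begin{align*}
(F|_\ell\gamma)(z)&:=\nu_\eta(\gamma)(cz+d)^{-\kappa_\ell}F(\gamma z),\\
(H|\gamma)(u;z)&:=\nu_\eta(\gamma)(cz+d)^{\frac12}\exp\left(-\frac{3icu^2}{4\pi(cz+d)}\right)H\left(\frac u{cz+d};\gamma z\right).
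\end{align*}
The function $G_{2j}$ is modular of weight $2j$ for $j\ge2$, and
$G_2(\gamma z)=(cz+d)^2G_2(z)+\frac{ic}{4\pi}(cz+d)$. So (\ref{PDE}) shows that $\Psi|\gamma=\Psi$. On the other hand, induction on $j$ gives, for any holomorphic $F$,
$$
\frac{D^j(F|_\ell\gamma)}{j!\,(\kappa_\ell)_j}=\sum_{t=0}^j\frac1{(j-t)!}\left(\frac{-c}{2\pi i(cz+d)}\right)^{j-t}\frac{(D^tF)|_{\ell+t}\gamma}{t!\,(\kappa_\ell)_t}.
$$
This says that $(\mathcal K_\ell F)|\gamma=\mathcal K_\ell(F|_\ell\gamma)$. By the uniqueness of the expansion (\ref{Psi}), we obtain $F_\ell|_\ell\gamma=F_\ell$ for $\ell\ne1$. As $\eta F_\ell$ is a power series in $q$, Theorem \ref{T1} follows.

\section{Proof of Theorem \ref{T2}}\label{S4}

By (\ref{decomp}), the formula follows once we show that
\begin{equation}\label{al}
a_\ell(n)=b_\ell\rho_\ell(n)+g_\ell(n)\qquad(n\ge1),
\end{equation}
since $S_{2\ell}=0$ for $\ell\le5$. For $\ell=0$ this is Rademacher's formula. For $\ell=1$, \cite[Theorem 1]{AA1} states that $\spt(n)=-\frac1{12}\rho_1(n)-\frac N{12}\rho_0(n)$, and (\ref{decomp}) gives $a_1(n)=-\spt(n)-\frac N{12}p(n)$. This proves (\ref{al}) in that case.

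Let $\ell\ge2$ and $\kappa:=\kappa_\ell\ge\frac72$. The Poincar\'e series
$$
\mathcal P_\ell:=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}q^{-\frac1{24}}\big|_\ell\gamma,
\qquad \Gamma_\infty:=\left\{\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\right\},
$$
converges absolutely. By Dedekind's formula for $\nu_\eta$, a term with $c>0$ equals
$$
(-1)^\ell e^{-\pi is(d,c)}\,e\left(\frac d{24c}\right)(-i(cz+d))^{-\kappa}\,e\left(\frac1{24c(cz+d)}\right).
$$
We apply Poisson summation to each class $d$ modulo $c$. The terms with $c>0$ then contribute
$$
2\pi(-1)^\ell\sum_{c\ge1}\frac{A_c(n)}{c^\kappa}\cdot\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}s^{-\kappa}\exp\left(\frac{\pi Ns}{12}+\frac{\pi}{12c^2s}\right)ds
$$
to the coefficient of $q^{n-1/24}$. The integral, with its factor $\frac1{2\pi i}$, is $0$ for $n\le0$ and is $(Nc^2)^{(\kappa-1)/2}I_{\kappa-1}(\xi_n/c)$ for $n\ge1$. Thus $\mathcal P_\ell=q^{-1/24}+\sum_{n\ge1}\rho_\ell(n)q^{n-1/24}$. By Theorem \ref{T1} we have $\eta(F_\ell-b_\ell\mathcal P_\ell)\in S_{2\ell}$. An element of $S_{2\ell}$ is determined by its first $\dim S_{2\ell}$ coefficients, so (\ref{al}) follows.

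Since $S_{12}=\C\eta^{24}$, it remains to compute $g_6(1)$. By (\ref{Q}),
\begin{multline*}
2^{22}\,3^6\,5^3\,7^2\cdot11\cdot13\cdot17\cdot19\cdot Q_6(t)=735t^6-13230t^5+169785t^4\\
-1861860t^3+17162145t^2-118577550t+456876071.
\end{multline*}
This gives $b_6=6.874\ldots\cdot10^{-10}$ and
$$
\frac{a_6(1)}{b_6}=\frac{13506221}{145181}=93.0302\ldots.
$$
The power series of $I_{21/2}$ gives
$$
\rho_6(1)=\frac{2\pi(23\pi/12)^{21/2}}{\Gamma(23/2)}\sum_{c\ge1}\frac{A_c(1)}{c^{23/2}}\sum_{j\ge0}\frac1{j!\,(\frac{23}2)_j}\left(\frac{23\pi^2}{144c^2}\right)^j,
$$
where the factor in front is $81.18332\ldots$. We have $A_1(1)=1$ and $A_2(1)=-1$, and the corresponding sums over $j$ are $1.146067\ldots$ and $1.034814\ldots$. So $c=1$ contributes $93.0415\ldots$, and $c=2$ contributes $-0.0290\ldots$. As $|A_c(1)|\le c$, the remaining terms contribute at most $83\sum_{c\ge3}c^{-21/2}<0.001$ in absolute value. Hence $93.011<\rho_6(1)<93.014$, and so $0.016<g_6(1)/b_6<0.020$. This completes the proof.

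\section{Mean values of coefficients of cusp forms}\label{S5}

From now on we view sequences as functions of $N=24n-1$, $n\ge1$. Fix a real function $V_0\in C_c^\infty(1,2)$ with $\int V_0(t)^2\frac{dt}t=24$, and put
\begin{gather*}
\MM(a):=\lim_{X\to\infty}\frac{24}X\sum_{N\le X}a(N),\qquad
\langle a,b\rangle_X:=\sum_N\frac{a(N)\overline{b(N)}}NV_0\left(\frac NX\right)^2,\\
\|a\|_X^2:=\frac{24}X\sum_{N\le X}|a(N)|^2,\qquad \|a\|:=\limsup_{X\to\infty}\|a\|_X.
\end{gather*}

By a \emph{cusp form} we now mean a function $f$ of one of two kinds. Either $f$ is a Maass cusp form on $\SL_2(\Z)$ of weight $\frac12$, multiplier $\nu_\eta$, and eigenvalue $\frac14+r^2$ with $r>0$, or $f=y^{\kappa_\ell/2}\overline g$ with $g\in\eta^{-1}S_{2\ell}$. In the second case $f$ has weight $-\kappa_\ell\equiv\frac12\pmod2$, multiplier $\nu_\eta$, and eigenvalue $\frac{\kappa_\ell}2(1-\frac{\kappa_\ell}2)<0$. We write the terms of negative frequency in the Fourier expansion of $f$ as
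$$
\sum_N\frac{\lambda_f(N)}{\sqrt N}W_f(Ny)\,e\left(-\frac{Nx}{24}\right),
$$
where $W_f(t):=W_{-1/4,ir}(\pi t/6)$ in the first case and $W_f(t):=t^{\kappa_\ell/2}e^{-\pi t/12}$ in the second. For instance, the real sequence $g_\ell(n)N^{3/4-\ell}$ is of the form $\lambda_f$.

For primes $p\ge5$, Shimura's Hecke operators of index $p^2$ \cite{Sh}, applied to $f(24z)$ on $\Gamma_0(576)$, preserve these spaces (see \cite[\S2.6]{AA2} and \cite{Ya}). They commute and are self-adjoint. We normalize them so that they act on $\lambda=\lambda_f$ by
\begin{equation}\label{hecke}
T_p\lambda(N)=\lambda(p^2N)+p^{-\frac12}\chi_p(N)\lambda(N)+\lambda(N/p^2),\qquad\chi_m(N):=\leg{-12N}{m}.
\end{equation}
For squarefree $m$ prime to $6$ let $T_m:=\prod_{p\mid m}T_p$. Suppose that $T_pf=t_pf$ for all $p\ge5$ and that $\lambda_f\ne0$. By the Shimura correspondence (\cite{Sh}, \cite[\S2]{AW}), the $t_p$ are up to sign the normalized eigenvalues of a cuspidal eigenform of even integral weight and trivial character. The bounds of Deligne and Kim--Sarnak \cite{KS}, and Rankin--Selberg theory for this form and its symmetric square \cite{GJ}, give as $s\to1^+$
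\begin{equation}\label{tp}
|t_p|\le2p^{\frac7{64}},\quad \sum_p\frac{t_p^2}{p^s}\sim\log\frac1{s-1},\quad\sum_p\frac{t_p^4}{p^s}\ge(2+o(1))\log\frac1{s-1}.
\end{equation}

Let $\{u_j\}$ be an orthonormal basis of Hecke eigenforms for the span of the forms of the first kind, with parameters $0<r_1\le r_2\le\cdots$. By Weyl's law $j\ll r_j^2$. Let $\mu_j$ be the coefficient of $W_{1/4,ir_j}(\pi y/6)e(x/24)$ in $u_j$, and set
$$
f_j:=\frac{\overline{\mu_j}}{3\cosh(\pi r_j)}\,u_j,\qquad\lambda_j:=\lambda_{f_j}.
$$

The first lemma is a form of the Rankin--Selberg method.

\begin{lemma}\label{L51}
There are constants $B,\theta>0$ such that the following hold for all cusp forms $f,f'$.
\begin{enumerate}
\item The mean $\MM(\lambda_f\overline{\lambda_{f'}})$ exists. It vanishes if $f$ and $f'$ are eigenfunctions, with different eigenvalues, of the Laplacian or of some $T_p$. If $\lambda_f\ne0$, then $\MM(|\lambda_f|^2)>0$.
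\item We have $\langle\lambda_f,\lambda_{f'}\rangle_X=\MM(\lambda_f\overline{\lambda_{f'}})+O_{f,f'}(X^{-\theta})$. For $f=f_j$ the error is $O_{f'}(r_j^BX^{-\theta})$, and $\|\lambda_j\|_X\ll r_j^B$ uniformly in $j$ and $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the metaplectic cover of $\SL_2(\R)$, and let $n_x,a_y\in G$ be the usual unipotent and diagonal elements, so that $n_xa_yi=x+iy$. We lift each cusp form to $G$, with $f(n_xa_y)=f(x+iy)$. Let $\mathcal A$ be the span of the functions
\begin{equation}\label{conv}
g\mapsto\int_\R f(\alpha gn_ta_s)h(t)\,dt,
\end{equation}
where $f$ is a cusp form, $h$ is a Schwartz function, $s>0$, and $\alpha$ lies over $\SL_2(\Q)$. All our weights are congruent modulo $2$. So for $U,U'\in\mathcal A$, the product $U\overline{U'}$ is a function on $\Gamma\backslash\PSL_2(\R)$ for some $\Gamma$ of finite index in $\PSL_2(\Z)$. Let $(U,U')$ be its mean value there. Let $\|U\|_{C^d}$ denote the supremum of $U$ and of its left-invariant derivatives of order at most $d$. The equidistribution of long closed horocycles \cite{Sa,St} says that, for suitable $d$ and $\theta>0$,
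\begin{equation}\label{horo}
\text{the mean over $x$ of }U\overline{U'}(n_xa_{1/X})\text{ is }(U,U')+O_\Gamma\left(X^{-\theta}\|U\|_{C^d}\|U'\|_{C^d}\right).
\end{equation}

(1) Take $\alpha=1$, and let $\widehat h(\xi):=\int h(t)e(-t\xi)dt$ be supported in $(0,\infty)$. Since $n_xa_yn_ta_s=n_{x+yt}a_{ys}$, the operation (\ref{conv}) removes the positive frequencies of $f$ and replaces $W_f(t)$ by $W_f(st)\widehat h(t/24)$. Now $W_f(t)\ne0$ for large $t$. So for every $V\in C_c^\infty(0,\infty)$ we can choose $s$ and $h$ to obtain $U_{f,V}\in\mathcal A$ with
\begin{equation}\label{UV}
U_{f,V}(n_xa_y)=\sum_N\frac{\lambda_f(N)}{\sqrt N}V(Ny)\,e\left(-\frac{Nx}{24}\right).
\end{equation}

Let $\lambda$ be any sequence which has such a function in $\mathcal A$ for every $V$. By Parseval's identity and (\ref{horo}), the limit of $\sum_N|\lambda(N)|^2V(N/X)/N$ as $X\to\infty$ exists for every $V$. It is a positive functional of $V$ and is invariant under dilations, so it is a multiple of $\int V\frac{dt}t$. Approximating indicator functions of dyadic intervals, we see that $\MM(|\lambda|^2)$ exists. By polarization $\MM(\lambda\overline{\lambda'})$ exists for any two such sequences. In particular
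\begin{equation}\label{MU}
(U_{f,V},U_{f',V})=\frac1{24}\,\MM(\lambda_f\overline{\lambda_{f'}})\int_0^\infty|V(t)|^2\frac{dt}t.
\end{equation}
The Casimir operator and the $T_p$ are symmetric and commute with right translations. This gives the orthogonality. If $\lambda_f\ne0$, then $U_{f,V_0}$ is continuous and not zero, and (\ref{MU}) gives the positivity.

(2) The first claim follows from (\ref{horo}) and (\ref{MU}) with $V=V_0$. For the others it suffices to construct $U_{f_j,V_0}$ with $C^d$-norm $O(r^B)$, where $r:=r_j$. Indeed, Parseval's identity then also bounds $\langle\lambda_j,\lambda_j\rangle_X$ for all $X$. Below, $B$ may change from line to line.

The derivatives of $u_j$ of bounded order have $L^2$-norm $O(r^B)$. By Sobolev's inequality they are $O(r^By^{1/2})$ at height $y$ in the cusp. Each of them satisfies $U(n_1g)=e(\frac1{24})U(g)$, so one further derivative gains a factor $1/y$. Thus $\|u_j\|_{C^d}\ll r^B$.

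For $0<t\le1$ and $r\ge r_1$, the power series of the Whittaker function gives
\begin{gather*}
W_{\pm\frac14,ir}(t)=C_\pm\sqrt t\,\big(\cos(r\log t+\vartheta_\pm)+O(t)\big),\qquad
(t\partial_t)^iW_{\pm\frac14,ir}(t)\ll_i r^iC_\pm,\\
C_\pm:=2\left|\frac{\Gamma(2ir)}{\Gamma(\frac12\mp\frac14+ir)}\right|\gg r^{-\frac34}e^{-\frac{\pi r}2},
\end{gather*}
with real phases $\vartheta_\pm$ depending on $r$. Computing the first Fourier coefficient of $u_j$ at a small height $y\asymp1$ where the cosine is $1$, we get $\mu_j\ll r^Be^{\pi r/2}$. Hence $\|f_j\|_{C^d}\ll r^Be^{-\pi r/2}$.

Now let $s_1$ be a small constant and $s_2:=s_1e^{-\pi/(2r)}$. With $W:=W_{f_j}$, we have $W(s_1t)^2+W(s_2t)^2\gg C_-^2$ on $[1,2]$. Define $h_1,h_2$ by
$$
\widehat{h_\iota}\left(\frac t{24}\right):=\frac{V_0(t)W(s_\iota t)}{W(s_1t)^2+W(s_2t)^2}\qquad(\iota=1,2).
$$
Each fixed Schwartz seminorm of $h_\iota$ is $O(r^Be^{\pi r/2})$. The sum of the two functions (\ref{conv}) satisfies (\ref{UV}) with $V=V_0$. Since $\mathrm{Ad}(n_t)$ is polynomial in $t$, its $C^d$-norm is $O(r^B)$.
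\end{proof}

\begin{lemma}\label{L52}
For every cusp form $f$ we have $\MM(|\lambda_f|)=0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a Hecke eigenform, and that $\lambda:=\lambda_f$ satisfies $\MM(|\lambda|^2)=1$. Let $U:=U_{f,V_0}$, and let $m$ be squarefree and prime to $6$. The operator $T_m$ is attached to a single double coset. So $T_mU$ is a sum of $\prod_{p\mid m}(p^2+p)$ terms $m^{-1}\overline{\nu(\gamma)}U(\alpha\gamma\,\cdot)$, where $\alpha$ is fixed and $U(\gamma\,\cdot)=\nu(\gamma)U$ with $|\nu(\gamma)|=1$. The substitution $g\mapsto\gamma^{-1}g$ shows that all these terms have the same inner product with $U$.

Exactly $\prod_{p\mid m}(p-1)$ of the terms come from the translations by $a/m$ with $(a,m)=1$. Their sum is the product of the middle terms in (\ref{hecke}), that is, it replaces $\lambda$ by $m^{-1/2}\chi_m\lambda$ in (\ref{UV}). As in the proof of (\ref{MU}) we obtain
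\begin{equation}\label{bias}
\MM(\chi_m|\lambda|^2)=\prod_{p\mid m}\tau_p,\qquad\tau_p:=\frac{(p-1)\,t_p}{(p+1)\sqrt p}.
\end{equation}
Let $Z:=\sum_{5\le p\le P}\tau_p\chi_p$ and $L:=\sum_{5\le p\le P}\tau_p^2$. Then $\MM(Z^2)\le L$. Since $Z-L=\sum\tau_p(\chi_p-\tau_p)$, equation (\ref{bias}) gives $\MM((Z-L)^2|\lambda|^2)\le L$. From $L|\lambda|\le|Z||\lambda|+|Z-L||\lambda|$ and the Cauchy--Schwarz inequality we get
$$
\limsup_{X\to\infty}\frac{24}X\sum_{N\le X}|\lambda(N)|\le\frac2{\sqrt L}.
$$
By (\ref{tp}), $L\to\infty$ as $P\to\infty$.
\end{proof}

\section{Sums of Kloosterman sums}\label{S6}

For a function $\phi$ on $(0,\infty)$ let
$$
S_\phi(N):=\sum_{c=1}^\infty\frac{A_c(n)}c\phi\left(\frac{\xi_n}c\right),\qquad
\check\phi(r):=\cosh(\pi r)\int_0^\infty K_{2ir}(x)\phi(x)\frac{dx}x.
$$
We use three known results. The first is Lehmer's bound $A_c(n)\ll c^{1/2+\epsilon}$ \cite{Le}. The second is the estimate \cite[\S2]{AW}
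\begin{equation}\label{AWbound}
\sum_{c\le x}\frac{A_c(n)}c\ll\left(x^{\frac16}+n^{\frac29}\right)(nx)^\epsilon.
\end{equation}
The third is the Kuznetsov formula \cite[Theorem 4.1]{AA2}, normalized as in \cite[\S2]{AW}. It says that if $\phi\in C^4[0,\infty)$, $\phi(0)=\phi'(0)=0$, and $\phi^{(j)}(x)\ll x^{-2-\epsilon}$ as $x\to\infty$ for $j\le4$, then
\begin{equation}\label{Kuz}
S_\phi=\sum_j\check\phi(r_j)\lambda_j.
\end{equation}

Put $x_0:=\pi\sqrt{2/3}$. As $N$ is odd, $\xi_n/c$ is never equal to $x_0$. We call $\phi$ \emph{admissible} if
$$
\phi(x)=\sum_\nu\alpha_\nu I_\nu(x)\quad(x<x_0),\qquad\phi(x)=\sum_\nu\alpha'_\nu K_\nu(x)\quad(x>x_0),
$$
where $\nu$ runs through a finite subset of $[\frac12,\infty)$. Then $S_\phi$ converges by (\ref{AWbound}). Fix an even $\omega\in C_c^\infty(-1,1)$ which equals $1$ on $[0,\frac12]$ and is non-increasing on $[0,1)$. For $0<\delta<1$ define the smooth function
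$$
\phi_\delta(x):=\phi(x)\left(1-\omega\left(\frac{x-x_0}\delta\right)\right).
$$
Let $\mathcal L:=(x\partial_x)^2-x^2$. This operator multiplies $I_\nu$ and $K_\nu$ by $\nu^2$, and it is symmetric for the measure $dx/x$.

\begin{lemma}\label{L61}
If $\phi$ is admissible, then (\ref{Kuz}) holds for $\phi_\delta$. For $r\ge r_1$ and every $J\ge0$ we have $\check\phi_\delta(r)\ll_{\phi,J}(\delta r)^{-2J}$. Moreover $\check\phi_\delta(r)\to\check\phi(r)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The power series gives $|I_{2ir}(x)|\le I_0(x)/|\Gamma(1+2ir)|$. Hence $\cosh(\pi r)K_{2ir}(x)\ll I_0(x)$ for $r\ge r_1$, and the last claim follows by dominated convergence.

For $L\ge1$ let $\psi_L(x):=\phi_\delta(x)(1-\omega(Lx))$. Formula (\ref{Kuz}) applies to $\psi_L$. Uniformly in $L$, the function $\mathcal L^J\psi_L$ is $O(x^{1/2})$ for $x\le1$ and is $O(\delta^{-2J}x^{-1/2}e^{-x})$ for $x\ge1$. Integration by parts thus gives $\check\psi_L(r)\ll(\delta r)^{-2J}$. Now let $L\to\infty$. Then $\check\psi_L(r)\to\check\phi_\delta(r)$, and $S_{\psi_L}(N)\to S_{\phi_\delta}(N)$ by Abel summation. By Lemma \ref{L51} we have $\lambda_j(N)\ll_Nr_j^B$, so we may pass to the limit in the sum over $j$.
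\end{proof}

\begin{lemma}\label{L62}
If $\phi$ is admissible, then $\|S_\phi-S_{\phi_\delta}\|_X\ll_\phi\delta^{1/2}+X^{-1/5}$.
\end{lemma}

\begin{proof}
It suffices to prove the corresponding bound on a range $X<n\le2X$. Let $X^{-1/2}\le\varepsilon<1$ and $\psi:=\phi_{\varepsilon/2}-\phi_\varepsilon$. Then $\psi$ is supported in $|x-x_0|\le\varepsilon$, and $\psi^{(j)}\ll\varepsilon^{-j}$. We claim that
\begin{equation}\label{narrow}
\sum_{X<n\le2X}|S_\psi(N)|^2\ll\varepsilon X.
\end{equation}

Insert a smooth majorant supported in $[X/2,3X]$, expand the square, and open the Kloosterman sums. Only moduli $c,c'\asymp\sqrt X$ with $c-c'\ll\varepsilon\sqrt X$ occur, and there are $O(\varepsilon X)$ such pairs. The weight in $n$ is supported on an interval of length $O(\varepsilon X)$, and its $j$th derivative is $O((\varepsilon X)^{-j})$. After two partial summations, the left side of (\ref{narrow}) is
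$$
\ll\frac1X\sum_{c,c'}\sum_{h,h'}\varepsilon X\left(1+\varepsilon X\operatorname{dist}\left(\frac hc-\frac{h'}{c'},\Z\right)\right)^{-2}.
$$
The fractions are reduced, so the distance is $0$ only if $(h,c)=(h',c')$. These $O(X)$ terms contribute $O(\varepsilon X)$. For fixed $c,c'$ with greatest common divisor $g$, the difference $\frac hc-\frac{h'}{c'}$ is a multiple of $g/(cc')$ and takes each value modulo $1$ at most $g$ times. So the other terms with these moduli contribute
$$
\ll\varepsilon g\sum_{t\ge1}\left(1+\frac{\varepsilon Xgt}{cc'}\right)^{-2}\ll1.
$$
This proves (\ref{narrow}).

If $\varepsilon<X^{-1/2}$, then $S_{\phi-\phi_\varepsilon}(N)$ has $O(1)$ terms, and it is $O(X^{-1/5})$ by Lehmer's bound. The lemma follows on taking $\varepsilon=\delta,\frac\delta2,\frac\delta4,\dots$ and using the triangle inequality.
\end{proof}

It remains to show that the spectral expansion does not vanish. For $r>0$ let $\Lambda_r:=\sum_{r_j=r}\lambda_j$.

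\begin{lemma}\label{L63}
If $\phi\ne0$ is admissible, then there is an $r$ with $\Lambda_r\ne0$ and $\check\phi(r)\ne0$.
\end{lemma}

\begin{proof}
For $s>0$ and $v,v'\in\C$ define
$$
\phi_{s,v,v'}(x):=\begin{cases}\big(vK_s(x_0)+v'K_s'(x_0)\big)I_s(x)&\text{if }x<x_0,\\
\big(vI_s(x_0)+v'I_s'(x_0)\big)K_s(x)&\text{if }x>x_0.\end{cases}
$$
Recall that $x(I_s'K_s-I_sK_s')=1$. Thus the jumps (left minus right) of this function and of its derivative at $x_0$ are $-v'/x_0$ and $v/x_0$. It also follows that every admissible function is a finite sum of such functions with distinct $s$. If $\mathcal LF=s^2F$ and $K:=K_{2ir}$, then $(s^2+4r^2)FK/x=(x(F'K-FK'))'$. Therefore
\begin{equation}\label{green}
\frac{\check\phi_{s,v,v'}(r)}{\cosh(\pi r)}=\frac{vK_{2ir}(x_0)+v'K_{2ir}'(x_0)}{s^2+4r^2}.
\end{equation}

Suppose that the lemma is false. Clearing denominators, we find polynomials $P_1,P_2$, not both zero, such that
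\begin{equation}\label{vanish}
P_1(4r^2)K_{2ir}(x_0)+P_2(4r^2)K'_{2ir}(x_0)=0\qquad\text{whenever }\Lambda_r\ne0.
\end{equation}
Let $J:=4+\max(\deg P_1,\deg P_2)$. Choose distinct $s_1,\dots,s_J>5$, and put
$$
w_j:=\prod_{t\ne j}(s_t^2-s_j^2)^{-1},\qquad\psi:=\sum_{j=1}^Jw_j\,\phi_{s_j,P_1(-s_j^2),P_2(-s_j^2)}.
$$
We have $\sum_jw_js_j^{2t}=0$ for $0\le t\le J-2$. So $\psi$, $\mathcal L\psi$, $\mathcal L^2\psi$ and their first derivatives have no jump at $x_0$, and (\ref{Kuz}) applies to $\psi$. By (\ref{green}) and partial fractions, $\check\psi(r)/\cosh(\pi r)$ is the left side of (\ref{vanish}) divided by $\prod_j(s_j^2+4r^2)$. Hence $S_\psi=0$.

We evaluate this at $n=1$. Since $\xi_1<x_0$, we get $\sum_jw_jZ(s_j)=0$, where
$$
Z(s):=\big(P_1(-s^2)K_s(x_0)+P_2(-s^2)K_s'(x_0)\big)\sum_{c\ge1}\frac{A_c(1)}cI_s\left(\frac{\xi_1}c\right).
$$
Fixing $s_2,\dots,s_J$ and varying $s_1$, we see that $Z(s)$ is a polynomial for large $s$.

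As $s\to\infty$, we have $I_s(x)\sim(x/2)^s/\Gamma(s+1)$ uniformly for bounded $x$. Also $K_s(x_0)\sim\frac12\Gamma(s)(2/x_0)^s$ and $K_s'(x_0)\sim-sK_s(x_0)/x_0$. The polynomial $P_1(-s^2)$ is even and $sP_2(-s^2)$ is odd, so their leading terms cannot cancel. Thus
$$
Z(s)\sim\frac1{2s}\left(P_1(-s^2)-\frac s{x_0}P_2(-s^2)\right)\left(\frac{\xi_1}{x_0}\right)^s.
$$
So $Z(s)$ is a nonzero polynomial which tends to $0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

Let $\phi^{[\ell]}$ be equal to $I_{|\nu_\ell|}$ for $x<x_0$ and to $I_{|\nu_\ell|}-I_{\nu_\ell}$ for $x>x_0$. The latter is a multiple of $K_{|\nu_\ell|}$, so $\phi^{[\ell]}$ is admissible. The conditions $c\le\sqrt n$ and $\xi_n/c>x_0$ agree unless $n=c^2$, and we estimate that term by Lehmer's bound. Theorem \ref{T2} gives
\begin{equation}\label{Ek}
\mathcal E_k(n)=2\pi\sum_{\ell=0}^k(-1)^\ell b_\ell P_{k,\ell}(N)N^{\ell-\frac34}\left(S_{\phi^{[\ell]}}(N)+O\big(N^{-\frac15}\big)\right)+\mathcal C_k(n).
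\end{equation}

\begin{proof}[Proof of (1)]
By (\ref{AWbound}) and partial summation, $S_{\phi^{[\ell]}}(N)\ll N^{2/9+\epsilon}$. Iwaniec's bound \cite{Iw} gives $g_\ell(n)N^{3/4-\ell}\ll N^{3/14+\epsilon}$ for squarefree $N$, and it extends to all $N$ by the Shimura correspondence and Deligne's bound. Since $\frac3{14}<\frac29$ and $\deg P_{k,\ell}=k-\ell$, the claim follows.
\end{proof}

Let $\gamma_{k,\ell}\ne0$ be the leading coefficient of $P_{k,\ell}$. In the case of $\mathcal E_k$ put $\phi:=2\pi\sum_\ell(-1)^\ell b_\ell\gamma_{k,\ell}\phi^{[\ell]}$. Then $\phi\ne0$, because $b_0=1$ and the numbers $|\nu_\ell|$ are distinct. In the case of $\mathcal C_k$ put $\phi:=0$. Define
$$
Y(N):=S_\phi(N)+\sum_{\ell=6}^k\gamma_{k,\ell}\,g_\ell(n)N^{\frac34-\ell}.
$$
By (\ref{Ek}) and the bounds just used, $\mathcal E^*(n)=24^{k-3/4}Y(N)+O(N^{-1/5})$. So it suffices to prove (2)--(4) for $Y$. Let $Y_\delta$ be defined in the same way with $\phi_\delta$ in place of $\phi$.

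\begin{proof}[Proof of (2) and (3)]
By Lemmas \ref{L51} and \ref{L61}, the series $\sum_j\check\phi_\delta(r_j)\lambda_j$ converges to $S_{\phi_\delta}$ with respect to $\|\cdot\|$. By Lemma \ref{L62}, $Y$ is therefore a limit, with respect to $\|\cdot\|$, of finite linear combinations of sequences $\lambda_f$. Lemma \ref{L51} now shows that $\MM(|Y|^2)$ and all the means $\MM(Y\overline{\lambda_f})$ exist. Lemma \ref{L52} shows that $\MM(|Y|)=0$, which is (3).

By orthogonality,
$$
\MM(Y\overline{\Lambda_r})=\lim_{\delta\to0}\MM(Y_\delta\overline{\Lambda_r})=\check\phi(r)\,\MM(|\Lambda_r|^2).
$$
If $\phi\ne0$, then this is nonzero for some $r$, by Lemmas \ref{L63} and \ref{L51}. If $\phi=0$, then $k\ge6$, and the sequence $\lambda:=g_6(n)N^{-21/4}$ satisfies $\MM(Y\lambda)=\gamma_{k,6}\MM(\lambda^2)$. This is nonzero by Theorem \ref{T2} and Lemma \ref{L51}. In both cases there is a Hecke eigenform $f$ with
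\begin{equation}\label{corr}
\mu:=\MM(Y\overline{\lambda_f})\ne0.
\end{equation}
Hence $\MM(|Y|^2)>0$, which proves (2).
\end{proof}

\begin{proof}[Proof of (4)]
Let $f$ be as in (\ref{corr}), with eigenvalues $t_p$. Let $p_1<p_2<\cdots$ be the primes $p>1000$ with $|t_p|\ge1.1$. Since $1.1^4<2$, it follows from (\ref{tp}) that $\sum_jt_{p_j}^4/p_j$ diverges, and then that $\sum_jp_j^{-9/16}$ diverges. Thus $p_J\le J^2$ for infinitely many $J$. For such a $J$ let $m:=p_1\cdots p_J\le J^{2J}$ and $t_m:=\prod_{p\mid m}t_p$.

Formula (\ref{hecke}) defines $T_m$ on arbitrary sequences, and $\|T_ma\|_X\le m^2\|a\|_{m^2X}$. So Lemma \ref{L62} gives
$$
\langle T_mY,\lambda_f\rangle_X=\langle T_mY_\delta,\lambda_f\rangle_X+O\left(m^2\big(\delta^{\frac12}+X^{-\frac15}\big)\right).
$$
We expand $Y_\delta$ into Hecke eigenforms by Lemma \ref{L61}, and apply Lemma \ref{L51} to each term. The eigenvalues of $T_m$ are at most $m^2$ in absolute value, and only forms with eigenvalue $t_m$ give a main term. Hence, for some constant $B'$,
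$$
\langle T_mY_\delta,\lambda_f\rangle_X=t_m\,\MM(Y_\delta\overline{\lambda_f})+O\left(m^2\delta^{-B'}X^{-\theta}\right).
$$
Moreover $\MM(Y_\delta\overline{\lambda_f})=\mu+O(\delta^{1/2})$. Take $\delta:=m^{-4}$, and let $X$ be a sufficiently large fixed power of $m$. Then
\begin{equation}\label{lower}
\langle T_mY,\lambda_f\rangle_X=t_m\mu+O(1).
\end{equation}

Let $H:=\max_{N\le2m^2X}|Y(N)|$. For $N\le2X$, formula (\ref{hecke}) gives
$$
|T_mY(N)|\le H\prod_{p\mid m}\left(1+p^{-\frac12}+\mathbf 1_{p^2\mid N}\right).
$$
The product has period $m^2$ in $n$. Its mean square over a period is at most $\prod_{p\mid m}\big((1+p^{-1/2})^2+4p^{-2}\big)\le1.05^{2J}$. By the Cauchy--Schwarz inequality, the left side of (\ref{lower}) is $O(1.05^JH)$. Since $|t_m|\ge1.1^J$, we conclude for large $J$ that
$$
H\gg\left(\frac{22}{21}\right)^J,\qquad\text{while}\qquad\log(2m^2X)\ll J\log J.
$$
As $J$ can be taken arbitrarily large, this proves (4).
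\end{proof}

\end{document}
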